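\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ho}{H}
\newcommand{\CR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\TT}{\mathbf T}
\newcommand{\LL}{\mathbf L}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{A Short Proof of the Structure Theorem for Tor over an Exterior Algebra}
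\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the quotient of a regular local ring $S$ by a regular sequence, let $k$ be the residue field, and let $M$ be a high syzygy over $R$. Eisenbud, Peeva and Schreyer used higher matrix factorizations and layered resolutions to find the minimal free resolutions of $\Tor^S(M,k)$ over an exterior algebra and of $\Ext_R(M,k)$ over the ring of CI operators.

We obtain both resolutions directly, by lifting the $R$-free resolution of $M$ to the Koszul complex and cancelling leading terms. The accompanying Gr\"obner bases then come from a filtration of a single Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

Fix a regular local ring $(S,\mm,k)$, a regular sequence $f_1,\dots,f_c\in\mm$ with $c\ge1$, and a finitely generated module $M$ over $R:=S/(f_1,\dots,f_c)$. We write $-^\vee$ for the graded $k$-dual and put
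\[
T:=\Tor^S(M,k),\qquad V:=\Tor^R(M,k),\qquad U:=\Ext_R(M,k)=V^\vee .
\]
The exterior algebra $E:=k\langle e_1,\dots,e_c\rangle$ acts on $T$ through homotopies for the $f_i$. The polynomial ring $\CR:=k[\chi_1,\dots,\chi_c]$, with $\deg\chi_i=2$, acts on $U$ through the CI operators. Let $T'\subset T$ be the submodule generated by $T_0$, and let $T'':=T/T'$.

We work under the hypothesis that $U^{\even}$ and $U^{\odd}$ are generated in degrees $0$ and $1$ and have linear resolutions:
\begin{equation}\tag{L}\label{L}
\Tor_j^{\CR}(U,k)\ \text{ is concentrated in degrees $2j$ and $2j+1$, for every $j$.}
\end{equation}
This holds for all sufficiently high $R$-syzygies and for all modules of minimal higher matrix factorizations (Section~\ref{Shigh}). Our purpose is to give short proofs of the following results of Eisenbud, Peeva and Schreyer \cite{EPS}.

\begin{enumerate}
\item The minimal $E$-free resolution of $T$ is the complex
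\[
\TT(M):\qquad
\begin{array}{cccccc}
\cdots\longrightarrow&V_4\otimes E&\xrightarrow{\ t_2\ }&V_2\otimes E&\xrightarrow{\ t_2\ }&V_0\otimes E\\[2pt]
&\oplus&\nearrow_{\,t_3}&\oplus&\nearrow_{\,t_3}&\oplus\\[2pt]
\cdots\longrightarrow&V_5\otimes E&\xrightarrow{\ t_2\ }&V_3\otimes E&\xrightarrow{\ t_2\ }&V_1\otimes E
\end{array}
\]
in which $t_2$ is given by the CI operators and $t_3$ is a higher CI operator. Its rows are the minimal free resolutions of $T'$ and $T''$ (Theorem~\ref{main}).

\item In particular, $T$ is generated in degrees $0$ and $1$, it has regularity $1$ unless $M$ is free, and the Betti numbers of its two strands are the even and the odd Betti numbers of $M$ over $R$ (Corollary~\ref{betti}).

\item The minimal $\CR$-free resolutions of $U^{\even}$ and $U^{\odd}$ are the Bernstein--Gel'fand--Gel'fand (BGG) complexes of $T'^\vee$ and $T''^\vee$ (Theorem~\ref{ext}).

\item Suppose that $M$ is the module of a minimal higher matrix factorization for $f_1,\dots,f_c$, or else that $M$ is a high syzygy, $k$ is infinite and the $f_i$ are general. Then $T'$ and $T''$ have explicit bases, and Gr\"obner degenerations to direct sums of the modules $E/(e_p,\dots,e_c)$ with $1\le p\le c$ (Theorem~\ref{gb} and Section~\ref{Shigh}).
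\end{enumerate}

The central statement is (i), which is \cite[Theorem~9.2]{EPS}. The acyclicity of $\TT(M)$ is immediate from \eqref{L}, and the difficulty is to identify $\Ho_0(\TT(M))$ with $T$. In \cite{EPS} the two are compared in degrees at most $2$, and the remaining degrees are handled by knowing in advance that $T$ is $1$-regular. That is deduced from the layered resolutions of higher matrix factorization modules \cite{EP1,EP2}, and applies to high syzygies through the existence theorem for higher matrix factorizations.

We identify $\Ho_0(\TT(M))$ in all degrees at once, by a cancellation argument of a few lines. Regularity thus becomes a corollary. The proofs of (i)--(iii), in Sections~\ref{Slift}--\ref{Sext}, assume only \eqref{L} and use nothing beyond basic properties of Koszul complexes. Sections~\ref{Sgb} and~\ref{Shigh} prove (iv) and check the hypotheses. There we quote Gulliksen's finiteness theorem and one textbook fact about regularity. Layered resolutions and the existence theorem for higher matrix factorizations are not used.

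\medskip
\noindent\textbf{Remark.}
The regularity of $S$ enters only through Gulliksen's theorem, in Proposition~\ref{high}. Elsewhere $S$ may be any Noetherian local ring.

\begin{example}
Let $S=k[[x,y]]$ and $R=S/(x^3,y^3)$, and let $M$ be the maximal ideal of $R$. The $\CR$-module $\Ext_R(k,k)$ is free on generators of degrees $0,1,1,2$. Hence, up to shifts, $U^{\even}\cong\CR^2$ and $U^{\odd}\cong\CR\oplus(\chi_1,\chi_2)$, and \eqref{L} holds. By (iii), $T'=k^2$ lies in degree $0$, while $T''$ has dimensions $3$ and $1$ in degrees $1$ and $2$. This recovers the Betti numbers $2,3,1$ of $M$ over $S$.
\end{example}

\noindent\textbf{Related Work.}
Statements (i)--(iv), the complex $\TT(M)$ and the argument for its acyclicity come from \cite{EPS}. So do the higher CI operators, which are also credited there to Burke. We construct them as the components of the differential of a semifree module over the Koszul complex. This is a standard differential graded technique \cite{Av}, and the passage to exterior algebras by such means is developed by Avramov and Buchweitz \cite{AB} and by Avramov and Iyengar \cite{AI}. See \cite{KPW} for a recent treatment of the transfer of resolutions in the opposite direction.

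Our cancellation argument is an elementary form of the degeneration of the change of rings spectral sequence, a spectral sequence that is mentioned in \cite[Section~7]{EPS}. In Section~\ref{Sext} we reprove the half of the reciprocity theorem \cite[Theorem~3.7]{EFS} that is needed. The condition used in Section~\ref{Sgb} is a version of quasi-regularity, which Serre related to the vanishing of Koszul homology in a letter appended to \cite{GS}. The facts in Section~\ref{Shigh} are known, largely from the work of Eisenbud and Peeva \cite{EP1}; we include proofs so as not to depend on that theory.

\section{Lifting a resolution to the Koszul complex}\label{Slift}

Let $\K=S\langle e_1,\dots,e_c\rangle$ be the Koszul complex, with $\partial e_i=f_i$, so that $\K\otimes k=E$. Let $\F$ be the minimal $R$-free resolution of $M$. Choose a graded free $S$-module $G$ with $G_n\otimes R=F_n$. The augmentation $\K\to R$ gives a surjection $\pi\colon G\otimes\K\to\F$.

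By a \emph{lifting} of $\F$ we mean a differential $d$ of degree $-1$ on $G\otimes\K$ for which $\pi$ is a map of complexes and
\[
d(xa)=d(x)\,a+(-1)^{|x|}x\,\partial a\qquad(x\in G\otimes\K,\ a\in\K).
\]
We say that the elements of $G_n\otimes\K$ have \emph{weight} $n$, and we write $d=t_0+t_1+t_2+\cdots$, where $t_i$ lowers weight by $i$:
\[
t_i\colon G_n\otimes K_j\longrightarrow G_{n-i}\otimes K_{j+i-1}.
\]
The conditions on $d$ say that $t_0=(-1)^n\otimes\partial$, that the other $t_i$ are right $\K$-linear, that $t_1$ lifts the differential of $\F$, and that $\sum_{i+j=m}t_it_j=0$ for all $m$. So a lifting is the same thing as a system of higher CI operators in the sense of \cite{EPS}.

\begin{lemma}\label{lift}
Liftings exist, and every lifting makes $G\otimes\K$ an $S$-free resolution of $M$.
\end{lemma}

\begin{proof}
Suppose that a lifting of $\F_{\le n}$ is given on $G_{\le n}\otimes\K$. Then $\pi\colon G_{\le n}\otimes\K\to\F_{\le n}$ is a quasi-isomorphism, because on the quotients of the filtration by weight it induces the quasi-isomorphisms $G_i\otimes\K\to F_i$. This proves the second assertion.

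A surjective quasi-isomorphism is surjective on cycles. So for each element $g$ of a basis of $G_{n+1}$ we may take $dg$ to be a cycle of degree $n$ in $G_{\le n}\otimes\K$ that maps to the cycle $\partial\pi(g)$. Extend $d$ to $G_{n+1}\otimes\K$ by the Leibniz rule. The maps $d^2$ and $\pi d-\partial\pi$ are $\K$-linear and vanish on the basis, so this is a lifting of $\F_{\le n+1}$. Existence follows by induction, starting from $n=-1$.
\end{proof}

Fix any lifting and reduce it modulo $\mm$, keeping the names of the maps. Both $t_0$ and $t_1$ become zero, the latter because $\F$ is minimal. We obtain
\begin{equation}\label{model}
T=\Ho(V\otimes E,\ d),\qquad d=t_2+t_3+t_4+\cdots .
\end{equation}
The maps $x\mapsto(-1)^{|x|}xe_i$ are homotopies for the $f_i$ on $G\otimes\K$. Hence \eqref{model} is an equality of $E$-modules, where left and right modules are identified by the usual sign rule. (Any resolution and any homotopies may be used to compute the action. Indeed, if $\varphi$ is a comparison map between resolutions with homotopies $\sigma$ and $\sigma'$ for $f_i$, then $\varphi\sigma-\sigma'\varphi$ represents a class in $\Ext_S^{-1}(M,M)=0$.)

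Write $t_2(v\otimes a)=\sum_i\tau_iv\otimes e_ia$, with $\tau_i\colon V_n\to V_{n-2}$. Before reduction we have $t_1^2+t_0t_2=0$ on $G_n$, that is,
\begin{equation}\label{ci}
t_1^2=(-1)^{n-1}\sum_i f_i\widetilde\tau_i
\end{equation}
for lifts $\widetilde\tau_i$ of the $\tau_i$. Up to a sign that does not affect the isomorphism class of the module $U$, this is the equation defining the CI operators \cite{Ei1}. As in \cite{EPS}, we let $\chi_i$ act on $U$ as $\tau_i^\vee$.

On $V\otimes E$, the first two components of the equation $d^2=0$ are
\begin{equation}\label{rel}
t_2^2=0,\qquad t_2t_3+t_3t_2=0 .
\end{equation}
The first says that the $\tau_i$ commute. The dual of $(V\otimes E,t_2)$ is the Koszul complex of $\chi_1,\dots,\chi_c$ on $U$, and its homology at $U^n\otimes E_j^\vee$ is $\Tor_j^{\CR}(U,k)_{n+2j}$. Therefore
\begin{equation}\label{exact}
\text{\eqref{L} holds}\quad\Longleftrightarrow\quad (V\otimes E,\ t_2)\text{ is exact in every weight }n\ge2 .
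\end{equation}

\section{The resolution of $\Tor^S(M,k)$}\label{Stor}

The complex $\TT(M)$ has terms $P_i=(V_{2i}\oplus V_{2i+1})\otimes E$ and differential
$\left(\begin{smallmatrix}t_2&t_3\\0&t_2\end{smallmatrix}\right)$,
which squares to zero by \eqref{rel}. We grade it by placing the generators $V_{2i+s}$ in degree $i+s$, for $s=0,1$.

\begin{thm}\label{main}
If $M$ satisfies \eqref{L}, then $\TT(M)$ is the minimal $E$-free resolution of $T$. Its upper and lower rows are the minimal $E$-free resolutions of $T'$ and $T''$.
\end{thm}

\begin{proof}
For reasons of weight, the differential $d$ of \eqref{model} vanishes on $P_0$ and agrees on $P_1$ with the differential of $\TT(M)$. So there is a map of graded $E$-modules
\[
\varepsilon\colon\ \Ho_0(\TT(M))=P_0/dP_1\longrightarrow\Ho(V\otimes E,d)=T .
\]

Let $y\in V\otimes E$, let $y_n$ be its component of highest weight $n$, and suppose that $n\ge2$. The component of $dy$ of weight $n-2$ is $t_2y_n$. If this component is zero, then by \eqref{exact} we have $y_n=t_2z$ for some $z$ of weight $n+2$. The element $y-dz$ then involves only weights less than $n$.

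If $dy=0$, we can repeat this step as long as $n\ge2$. Thus every cycle is homologous to an element of $P_0$, and $\varepsilon$ is surjective. If $dy\in P_0$, we can repeat it as long as $n\ge4$, without changing $dy$. Thus $dy\in d(P_0\oplus P_1)=dP_1$, and $\varepsilon$ is injective.

The upper row $\TT'$ is a subcomplex of $\TT(M)$, and the quotient is the lower row $\TT''$. By \eqref{exact}, neither row has homology in positive homological degree. Hence neither does $\TT(M)$, and the sequence
\[
0\longrightarrow\Ho_0(\TT')\longrightarrow T\longrightarrow\Ho_0(\TT'')\longrightarrow0
\]
is exact. The submodule $\Ho_0(\TT')$ is generated by $V_0=T_0$, so it is $T'$, and the quotient is $T''$. All three resolutions are minimal, since the entries of $t_2$ and $t_3$ lie in $E_1$ and $E_2$.
\end{proof}

Reading off the degrees of the generators gives:

\begin{cor}\label{betti}
If $M$ satisfies \eqref{L}, then $T'$ and $T''$ have linear resolutions, and
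\[
\beta^E_{i,i}(T)=\beta^R_{2i}(M),\qquad \beta^E_{i,i+1}(T)=\beta^R_{2i+1}(M),
\]
while all other graded Betti numbers of $T$ vanish. In particular, $T$ is generated by $T_0$ and $T_1$, and $\reg_ET=1$ unless $M$ is free over $R$.\qed
\end{cor}

\section{The resolution of $\Ext_R(M,k)$}\label{Sext}

For a finitely generated graded $E$-module $N$, the BGG complex of $N^\vee$ is
\[
\LL(N^\vee):\qquad\cdots\longrightarrow\CR\otimes N_{j+1}^\vee\longrightarrow\CR\otimes N_j^\vee\longrightarrow\cdots
\]
with differential $\sum_i\chi_i\otimes e_i^\vee$, where $e_i^\vee$ is the transpose of left multiplication by $e_i$.

\begin{thm}\label{ext}
If $M$ satisfies \eqref{L}, then $\LL(T'^\vee)$ and $\LL(T''^\vee)$ are the minimal $\CR$-free resolutions of $U^{\even}$ and $U^{\odd}$. Their $j$-th terms are $\CR\otimes(T'_j)^\vee$ and $\CR\otimes(T''_{j+1})^\vee$.
\end{thm}

\begin{proof}
The operators $\chi_i\otimes1-1\otimes\chi_i$ form a regular sequence on $\CR\otimes_kU^{\even}$, since each is monic in a new variable of the first factor. The quotient by them is $U^{\even}$. So their Koszul complex
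\[
D=\CR\otimes U^{\even}\otimes E^\vee,\qquad\text{with differential}\quad\sum_i\chi_i\otimes1\otimes e_i^\vee\ -\ 1\otimes t_2^\vee,
\]
is a free resolution of $U^{\even}$ over the first factor $\CR$.

Dualizing the upper row in Theorem~\ref{main} gives an exact sequence
\[
0\longrightarrow T'^\vee\longrightarrow U^0\otimes E^\vee\xrightarrow{\ t_2^\vee\ }U^2\otimes E^\vee\xrightarrow{\ t_2^\vee\ }\cdots .
\]
Thus $\LL(T'^\vee)=\CR\otimes T'^\vee$ is a subcomplex of $D$. The quotient is $\CR\otimes Y$, where $Y=(U^{\even}\otimes E^\vee)/T'^\vee$ is exact under $t_2^\vee$. Filter $\CR\otimes Y$ by the subcomplexes $\CR_{\ge m}\otimes Y$. The successive quotients are sums of copies of $(Y,-t_2^\vee)$, so they are exact. If $E_j^\vee$ is given degree $2j$, then the differential preserves degrees and the filtration is finite in each degree. Hence $\CR\otimes Y$ is exact, and $\LL(T'^\vee)$ resolves $U^{\even}$. It is minimal because it is linear.

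The same argument applies to $U^{\odd}$ and the lower row. There the sign rule multiplies the differential of the subcomplex by $-1$, which is immaterial.
\end{proof}

Since $\Ext^1_S(M,k)=T_1^\vee$ maps onto $(T'_1)^\vee$, it follows that $U^{\even}$ is also the cokernel of the map $\CR\otimes\Ext^1_S(M,k)\to\CR\otimes\Hom_S(M,k)$ in $\LL(T^\vee)$.

\section{Gr\"obner bases for the two strands}\label{Sgb}

In this section the order of the $f_i$ matters. For $0\le p\le c$ put
\[
E(p):=k\langle e_1,\dots,e_p\rangle\subset E,\qquad V(p):=\bigcap_{q>p}\ker\tau_q\subset V .
\]
Each $V(p)$ is stable under all the $\tau_i$ and contains $V_0\oplus V_1$, and $V(c)=V$. Set $W(0):=0$ and $W(p):=\tau_pV(p)\subset V(p)$ for $p\ge1$. We consider the condition
\begin{equation}\tag{Q}\label{Q}
W(p)_n=V(p)_n\ \text{ for all $0\le p\le c$ and $n\ge2$},\qquad\text{and}\qquad W(c)=V .
\end{equation}
It implies that $W(p-1)\subset W(p)$. Indeed, for $p\ge2$, an element $v\in V(p-1)$ of degree at least $2$ is $\tau_pw$ for some $w\in V(p)$, and then $\tau_{p-1}v=\tau_p\tau_{p-1}w\in W(p)$. So under \eqref{Q} we may choose, for $s=0,1$, decompositions
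\[
V_s=\bigoplus_{p=1}^cB_s(p)\qquad\text{with}\qquad W(r)_s=\bigoplus_{p\le r}B_s(p)\ \text{ for all }r.
\]
Choose a basis of each $B_s(p)$. Order the monomials of $V_s\otimes E$ by the lexicographic order on $E$ with $e_c\succ\dots\succ e_1$, breaking ties by any order on the basis of $V_s$.

\begin{thm}\label{gb}
Condition \eqref{Q} implies \eqref{L}. Moreover, under \eqref{Q}, let $N=T'$ if $s=0$ and $N=T''$ if $s=1$.
\begin{enumerate}
\item The surjection $V_s\otimes E\to N$ maps $\bigoplus_{p=1}^cB_s(p)\otimes E(p-1)$ bijectively onto $N$.
\item For each basis element $b\in B_s(p)$ and each $r\ge p$, choose $v\in V(r)_{s+2}$ with $\tau_rv=b$. The elements
\[
t_2v=b\otimes e_r+\sum_{i<r}\tau_iv\otimes e_i
\]
form a Gr\"obner basis of the relations on $N$. Their leading terms define the module $\bigoplus_{p=1}^cB_s(p)\otimes E/(e_p,\dots,e_c)$.
\end{enumerate}
\end{thm}

\begin{proof}
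Filter $(V\otimes E,t_2)$ by the subcomplexes $C(p):=V(p)\otimes E(p)$. By \eqref{Q} we have $C(0)=V_0\oplus V_1$. For $p\ge1$, the quotient $C(p)/C(p-1)$ is the mapping cone of
\[
\tau_p\otimes e_p\colon\ \bigl(V(p)/V(p-1)\bigr)\otimes E(p-1)\longrightarrow V(p)\otimes e_pE(p-1).
\]
This map is injective, so the cone is quasi-isomorphic to the cokernel. By \eqref{Q} the cokernel lies in weights $0$ and $1$. Differentials and connecting maps lower weight by $2$, so they vanish on it, and we get exact sequences
\[
0\longrightarrow\Ho(C(p-1))\longrightarrow\Ho(C(p))\longrightarrow\bigl(V(p)/W(p)\bigr)\otimes e_pE(p-1)\longrightarrow0 .
\]
Thus $\Ho(C(c))$ lies in weights $0$ and $1$, which gives \eqref{L} by \eqref{exact}.

By Theorem~\ref{main}, the part of $\Ho(C(c))$ of weight $s$ is $N$. Since $(V(r)/W(r))_s\cong\bigoplus_{p>r}B_s(p)$, the exact sequences show that $N$ has a basis consisting of the classes of the monomials $b\otimes e_J$, where $b\in B_s(p)$ and either $J$ is empty or $\max J<p$. This is (i).

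The relations in (ii) have leading terms $b\otimes e_r$. The monomials divisible by none of these terms are exactly those just shown to be a basis of $N$. Hence the relations form a Gr\"obner basis.
\end{proof}

\section{High syzygies and higher matrix factorizations}\label{Shigh}

It remains to verify \eqref{L} and \eqref{Q} for the modules named in the Introduction.

\medskip
\noindent\textbf{High syzygies.}
We quote two results.
\begin{itemize}
\item For every finitely generated $R$-module $N$, the $\CR$-module $\Ext_R(N,k)$ is finitely generated \cite{Gu}.
\item Let $L$ be a finitely generated graded module over a standard graded polynomial ring, and let $x$ be a linear form such that $(0:_Lx)$ has finite length. Then $\reg L=\max\{\reg(0:_Lx),\,\reg(L/xL)\}$ \cite[Proposition~20.20]{Ei2}.
\end{itemize}
A change of the generators $f_i$ of the ideal has the effect of the dual change of the basis $\chi_i$. Call the generators \emph{general} for $N$ if, for each $p$, the kernel of $\chi_p$ on $\Ext_R(N,k)/(\chi_{p+1},\dots,\chi_c)\Ext_R(N,k)$ has finite length. This asks that $\chi_p$ avoid finitely many non-maximal primes, so it holds for a general choice when $k$ is infinite.

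\begin{prop}\label{high}
Let $N$ be a finitely generated $R$-module, and let $N_m$ be its $m$-th syzygy. There is an $m_0$ such that $N_m$ satisfies \eqref{L} for all $m\ge m_0$. If the $f_i$ are general for $N$, then $N_{m+2}$ satisfies \eqref{Q} for all $m\ge m_0$.
\end{prop}

\begin{proof}
We have $\Tor^R_n(N_m,k)=\Tor^R_{n+m}(N,k)$ for $n\ge0$, and for $n\ge2$ the operators $\tau_i$ on the two sides agree up to a common sign. By finite generation, the Koszul homology of $\Ext_R(N,k)$ is finite dimensional. So $(\Tor^R(N,k)\otimes E,t_2)$ is exact in all large weights, and \eqref{exact} gives the first assertion.

Now let $M=N_m$ with $m\ge m_0$. The dual of $V(p)$ is $U/(\chi_{p+1},\dots,\chi_c)U$, and for $p\ge1$ the dual of $V(p)/W(p)$ is the kernel of $\chi_p$ on this module. Regrade so that $U^{2i}\oplus U^{2i+1}$ has degree $i$. Then \eqref{L} says that $\reg U\le0$, and by the second quoted result all these quotients and kernels have regularity at most $0$. The kernels and the quotient $V(0)^\vee$ have finite length, so they vanish in positive degrees. In the original grading this is the first half of \eqref{Q}. It persists for $N_{m+2}$, and passing to that module discards $V_0\oplus V_1$ and so makes $\tau_c$ surjective.
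\end{proof}

\noindent\textbf{Higher matrix factorizations.}
Put $R(p):=S/(f_1,\dots,f_p)$. We first record two standard properties of the CI operators; compare \cite[Section~1]{Ei1}.

The first is naturality. For $q\le p$, let $\varphi$ be a map from a minimal $R(q)$-free complex to a minimal $R(p)$-free complex, and lift all the maps to $S$. Then $\partial\varphi-\varphi\partial$ has entries in $(f_1,\dots,f_p)$, so $\partial^2\varphi-\varphi\partial^2$ has entries in $\mm(f_1,\dots,f_p)$. Comparing coefficients of $f_i$ by means of \eqref{ci} shows that $\varphi\otimes k$ commutes with $\tau_1,\dots,\tau_q$.

The second concerns the natural map $\beta\colon\Tor^{R(p-1)}(N,k)\to\Tor^{R(p)}(N,k)$, for an $R(p)$-module $N$. Apply \eqref{model} to the ring $R(p-1)$ and the single element $f_p$. Then $d=\tau_p\otimes e_p$, and $\beta$ is induced by $\pi$. Hence
\begin{equation}\label{les}
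\im\beta=\ker\tau_p,\qquad\ker\beta\cong\coker\tau_p .
\end{equation}

A \emph{minimal higher matrix factorization} \cite[Definition~1.2.2]{EP1} consists of finitely generated free $S$-modules $0=A_s(0)\subset\dots\subset A_s(c)$ for $s=0,1$, each a summand of the next, and maps
\[
A_0(p)\xrightarrow{\ h_p\ }A_1(p)\xrightarrow{\ \phi_p\ }A_0(p)
\]
with entries in $\mm$. It is required that $\phi_p$ restrict to $\phi_{p-1}$ and that, after tensoring with $R(p-1)$,
\begin{equation}\label{hmf}
\phi_ph_p=f_p\qquad\text{and}\qquad(h_p\phi_p-f_p)A_1(p)\subset A_1(p-1).
\end{equation}
Let $M(p)$ and $Z(p)$ be the cokernel and the kernel of $\phi_p\otimes R(p)$. The \emph{module} of the factorization is $M=M(c)$.

\begin{prop}\label{mf}
The module of a minimal higher matrix factorization satisfies \eqref{Q}, and hence \eqref{L}. Moreover $W(p)_s=A_s(p)\otimes k$ for $s=0,1$, so that $B_s(p)\cong\bigl(A_s(p)/A_s(p-1)\bigr)\otimes k$.
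\end{prop}

\begin{proof}
Work over $R(p-1)$. By the first condition in \eqref{hmf}, the cokernel of $\phi_p$ over this ring is again $M(p)$. If $\phi_px=0$, then $f_px\in A_1(p-1)$ by the second condition, and so $x\in A_1(p-1)$ because $f_p$ is a non-zerodivisor. Thus the kernel of $\phi_p$ is $Z(p-1)$. If $\phi_px=f_py$, then $x-h_py$ lies in this kernel, so $Z(p)$ is generated by the images of $h_p$ and $Z(p-1)$. By induction $Z(p)\subset\mm A_1(p)\otimes R(p)$. Hence $\phi_p$ is a minimal presentation of $M(p)$ over both $R(p-1)$ and $R(p)$, and over $R(p-1)$ the modules $M(p-1)$ and $M(p)$ have the same second syzygy $Z(p-1)$.

Put $X(p):=\Tor^{R(p)}(M(p),k)$ and consider the natural maps
\[
X(p-1)\xrightarrow{\ \alpha\ }\Tor^{R(p-1)}(M(p),k)\xrightarrow{\ \beta\ }X(p),
\]
which commute with $\tau_1,\dots,\tau_{p-1}$. By the previous paragraph, $\alpha$ is injective, $\alpha$ is bijective in degrees at least $2$, and $\beta$ is bijective in degrees $0$ and $1$.

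We claim that no nonzero element of $X(p)$ of degree at least $2$ is killed by all of $\tau_1,\dots,\tau_p$. This is clear for $X(0)=0$; assume it for $p-1$. A nonzero element of least degree in $\ker\beta$ would have degree at least $2$ and be killed by $\tau_1,\dots,\tau_{p-1}$. Its preimage under $\alpha$ would contradict the assumption. So $\beta$ is injective. By \eqref{les}, the operator $\tau_p$ is surjective on $X(p)$, and its kernel in degrees at least $2$ is $\beta\alpha X(p-1)$. The claim for $p$ follows.

The injections $\beta\alpha$ give a chain $0=X(0)\subset\dots\subset X(c)=V$, and the inclusion $X(p)\subset V$ commutes with $\tau_1,\dots,\tau_p$. By descending induction on $p$, the description of $\ker\tau_p$ shows that $V(p)$ and $X(p)$ agree in degrees at least $2$. Therefore $W(p)=\tau_pX(p)=X(p)$ for $p\ge1$. This proves \eqref{Q}, and also the last assertion, since $X(p)_s=A_s(p)\otimes k$ for $s=0,1$.
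\end{proof}

\end{document}
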